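\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tower}{\textsc{Tower}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\vstart}{\mathsf{start}}
\newcommand{\vcount}{\mathsf{count}}
\newcommand{\vcheck}{\mathsf{check}}
\newcommand{\sz}[1]{\langle #1\rangle}

\title{Decidability and Complexity of Reachability\\ Games with an Unknown Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study concurrent games on finite graphs in which a coalition must reach a target without knowing how many players it contains.
We show that the existence of a strategy that wins for every number of players is decidable, which answers a question of Bertrand, Bouyer and Majumdar.
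The problem is \tower-complete, for reachability as well as for B\"uchi, co-B\"uchi and parity objectives.
\end{abstract}

\section*{Introduction}

We settle the decidability and the complexity of the coalition problem for concurrent parameterized games~\cite{BBM20}.
In these games, players $1,\ldots,n$ simultaneously choose one letter each.
The resulting word of length $n$ determines the possible successors of the current vertex, by means of regular languages that label the edges.
An adversary picks $n$ before the play starts, and picks the successor whenever there are several.
Each player knows his own number and sees the vertices, but nobody is told $n$.
The players look for a single joint strategy that wins for all $n$.

This is a game of partial observation whose hidden state is $n$.
The \emph{belief} of the coalition is the set of values of $n$ compatible with what it has seen.
There are uncountably many beliefs, and the time needed to win may grow with $n$.
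Moreover, the coalition may be able to win for every finite set of values and yet be unable to win for all of them together.

Our first result (Theorem~\ref{theo:reach}) is an algorithm for reachability objectives.
It extends to parity objectives, and hence to all $\omega$-regular ones, by Theorem~\ref{theo:parity}.

Our second result (Theorem~\ref{theo:hard}) is that no algorithm runs in elementary time.
The lower bound matches the upper bound, so the problem is \tower-complete.

The method comes from the work of Bertrand, Genest and Gimbert on stochastic games with signals~\cite{BGG08}.
They introduce auxiliary games in which some beliefs are forbidden.
They show that if a player can make progress in bounded time without entering a forbidden belief, then he wins by restarting again and again.
Our auxiliary games forbid beliefs in the same way, and each restart takes care of one more value of $n$.
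Their iteration stops because there are finitely many beliefs.
We use instead an induction on the vertices, and show that the auxiliary games can be solved with finite automata.

Concurrent parameterized games were introduced in~\cite{BBM19}, where one player faces an unknown number of opponents and beliefs are already sets of sizes.
The coalition problem is due to~\cite{BBM20}, which proves that for \emph{safety} objectives it is in \textsc{ExpSpace} and \textsc{PSpace}-hard, and leaves reachability open.
We reuse an observation of that paper: since beliefs only shrink, a strategy can be played again when a vertex is revisited.
The closest result is that of Bertrand, Bouyer, Lapointe and Mascle~\cite{BBLM25}.
They prove \textsc{PSpace}-completeness of reachability for \emph{repeated} games, that is, with a single vertex besides a winning and a losing sink.
Like them, we apply Ramsey's theorem along the sequence of players, but we do not use their semigroup.
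To our knowledge, decidability on general graphs was open even when the successor is always unique.

\section{Concurrent games with an unknown number of players}

\subsection{Notations}

We write $\NN=\{1,2,\ldots\}$ and call its elements \emph{sizes}.
An \emph{arena} consists of a finite set $V$ of vertices, a finite alphabet $\Sigma$, and for all $v,u\in V$ a regular language $\Delta(v,u)\subseteq\Sigma^+$ given by a finite automaton.
We assume $\bigcup_{u}\Delta(v,u)=\Sigma^+$ for every $v$.
The arena is \emph{deterministic} if these unions are disjoint.

A \emph{move} is an infinite word $\mu\in\Sigma^\omega$, where $\mu_i$ is the letter that player $i$ plays if he exists.
The sizes for which $\mu$ may lead from $v$ to $u$ form the set
\[
E_\mu(v,u)=\{n\in\NN\mid \mu_1\cdots\mu_n\in\Delta(v,u)\}\enspace.
\]
The tuple $(E_\mu(v,u))_{u\in V}$ is the \emph{outcome} of $\mu$ at $v$.
A \emph{strategy} is a mapping $\sigma:V^+\to\Sigma^\omega$.
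A finite or infinite sequence $v_0v_1\cdots$ is an \emph{$n$-play} of $\sigma$ if
$n\in E_{\sigma(v_0\cdots v_i)}(v_i,v_{i+1})$ for all consecutive $v_i,v_{i+1}$.

An infinite play satisfies the \emph{reachability} objective $T\subseteq V$ if it contains a vertex of $T$.
Given priorities on the vertices, it satisfies the \emph{parity} objective if the largest priority that occurs infinitely often is even.
B\"uchi and co-B\"uchi objectives are the cases with priorities in $\{1,2\}$ and $\{0,1\}$.

\subsection{Winning for every size}

\begin{definition}[Coalition problem]
Let $v\in V$ and $B\subseteq\NN$.
A strategy \emph{wins from $(v,B)$} if, for every $n\in B$, all its infinite $n$-plays from $v$ satisfy the objective.
The \emph{coalition problem} asks, given an arena, an objective and a vertex $v_0$, whether some strategy wins from $(v_0,\NN)$.
\end{definition}

Here are two examples, the first essentially from~\cite{BBM20}.
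Both have a vertex $v$, a target sink $\top$ with $\Delta(v,\top)=a^*b$, and a losing sink $\bot$ that receives all words not otherwise used.
If $\Delta(v,v)=a^*ba^+$, the coalition wins by playing $a^{t-1}ba^\omega$ in round $t$, which takes $n$ rounds for size $n$.
If $\Delta(v,v)=a^+$, it wins from $(v,B)$ for every finite $B$, by serving the largest size first.
It does not win from $(v,\NN)$, since any move containing $b$ sends all large sizes to $\bot$.

A problem is in \tower{} if it is decidable in time bounded by a tower of exponentials whose height is an elementary function of the input length.
Hardness is with respect to elementary many-one reductions~\cite{Sch16}.

\section{Beliefs and their regular approximations}

\subsection{Beliefs}

Fix a strategy $\sigma$ and a set $B\subseteq\NN$.
The \emph{belief} after a finite sequence $h\in V^+$ is the set of $n\in B$ such that $h$ is an $n$-play of $\sigma$.
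When $\mu$ is played at $v$ and the next vertex is $u$, the belief is intersected with $E_\mu(v,u)$.
We denote by $W_T(v)$ the collection of all $B\subseteq\NN$ such that some strategy wins the reachability objective $T$ from $(v,B)$.

\begin{proposition}\label{prop:belief}
The collection $W_T(v)$ is downward closed, grows with $T$, and contains every set if $v\in T$.
If $\sigma$ wins the reachability objective $T$ from $(v_0,B)$, then:
\begin{enumerate}
\item[(i)] for each $n\in B$, only finitely many finite $n$-plays of $\sigma$ from $v_0$ avoid $T$;
\item[(ii)] if $v_0,\ldots,v_{k-1}\notin T$, the belief after $v_0\cdots v_k$ belongs to $W_T(v_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence holds by definition, and (i) is K\"onig's lemma.
For (ii), use the strategy $h\mapsto\sigma(v_0\cdots v_{k-1}h)$.
\end{proof}

\subsection{Ultimately periodic beliefs and regular hulls}

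We identify a $d$-tuple of subsets of $\NN$ with an infinite word over $\{0,1\}^d$.
A word is \emph{ultimately periodic} if it has the form $xy^\omega$.
A set $B$ is \emph{$(\ell,p)$-periodic} if $i\in B\iff i+p\in B$ for all $i>\ell$.
We use three classical facts; see~\cite{Buc62,Tho97} for the first two and~\cite{CNP93} for the third.
\begin{enumerate}
\item[(F1)] Regular and $\omega$-regular languages are effectively closed under Boolean operations and projection.
So every monadic second-order (MSO) formula whose atomic predicates are regular, or $\omega$-regular, defines such a language.
\item[(F2)] Every nonempty $\omega$-regular language contains an ultimately periodic word.
Consequently, an ultimately periodic word in a projection of an $\omega$-regular language $L$ is the projection of an ultimately periodic word of $L$.
\item[(F3)] If $L$ is $\omega$-regular, then $\{x\#y\mid y\text{ nonempty},\ xy^\omega\in L\}$ is an effectively regular language of finite words.
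\end{enumerate}
Each of these constructions costs a bounded number of exponentials.
By (F1), the set of all outcomes at a vertex is $\omega$-regular.

We shall compute $W_T(v)$ only in the following approximate sense.

\begin{definition}[Regular hull]
A \emph{regular hull} of a language $L$ of infinite words is an $\omega$-regular language $H\supseteq L$ all of whose ultimately periodic words belong to $L$.
\end{definition}

Replacing a property by an $\omega$-regular one that agrees with it on periodic objects is a familiar device for boundedness problems~\cite{BC06,Boj15}.

\begin{proposition}\label{prop:down}
If a downward closed collection $L$ of sets has a regular hull $H$, then the downward closure of $H$ is also a regular hull of $L$.
\end{proposition}

\begin{proof}
The closure is $\omega$-regular by (F1), and it contains $L$.
If an ultimately periodic set $B$ has a superset in $H$, then by (F2) it has an ultimately periodic superset in $H$.
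That superset is in $L$, hence so is $B$.
\end{proof}

\section{Decidability and complexity results}

\begin{theorem}[Main theorem]\label{theo:main}
The coalition problem is \tower-complete for reachability, B\"uchi, co-B\"uchi and parity objectives.
\end{theorem}

The upper bound combines Theorems~\ref{theo:parity} and~\ref{theo:reach}, and the lower bound is Theorem~\ref{theo:hard}.
Other $\omega$-regular objectives are covered by taking the product of the arena with a deterministic parity automaton over $V$.

We begin with the simplest of the three statements.
Its proof follows the cycle decomposition of~\cite{EM79,AR17}, except that closing a bad cycle does not end the game.

\begin{theorem}[From parity to reachability]\label{theo:parity}
The coalition problem for parity objectives reduces in exponential time to the coalition problem for reachability objectives.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:parity}]
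An \emph{even cycle} of a play is a factor of length at least two that begins and ends with the same vertex and whose largest priority is even.
A deterministic automaton of exponential size detects even cycles.
It stores, for the positions read so far, the set of pairs formed by the vertex at that position and the largest priority seen since.
Its state is a function of the vertices seen, so taking its product with the arena does not change the strategies.
In the product, ``containing an even cycle'' is a reachability objective.
We show that the coalition can ensure this objective if and only if it can ensure the parity objective.

A play that satisfies the parity objective contains an even cycle, which gives one direction.

Conversely, let $\sigma$ force an even cycle for every size.
We define a strategy $\sigma'$ that keeps a stack $s\in V^+$, initially $v_0$, and plays $\sigma(s)$.
Each new vertex $u$ is pushed on the stack.
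If the stack then ends with an even cycle $u\,w\,u$, the shortest such cycle is chosen and the block $w\,u$ is discarded.
The largest priority of a discarded block is even.

Consider an infinite $n$-play of $\sigma'$.
After each round the stack is an $n$-play of $\sigma$ without even cycles.
By K\"onig's lemma there are finitely many such plays, so the stack has bounded height.
Hence all but finitely many positions of the play are eventually discarded.
Let $p$ be the largest priority occurring infinitely often.
Infinitely many discarded blocks contain $p$, and only finitely many contain a larger priority.
So $p$ is the largest priority of some block, and $p$ is even.
\end{proof}

Reachability is much harder than safety, because the coalition can be forced to store long strings in its belief and to let the adversary choose some of them.

\begin{theorem}[Lower bound]\label{theo:hard}
The coalition problem is \tower-hard for reachability objectives, even when the target is a single absorbing vertex.
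Hence it is \tower-hard for B\"uchi, co-B\"uchi and parity objectives too.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:hard}]
It is \tower-hard to decide whether an MSO sentence holds in some nonempty finite linear order~\cite{Sto74,Mey75,Sch16}.
Replace first-order variables by singleton sets, put the sentence in prenex form, and translate its matrix into a deterministic automaton $\DD$ over $\{0,1\}^k$.
This takes elementary time, and the question becomes whether, for some $m\in\NN$,
\begin{equation}\label{eq:mso}
Q_1x_1\in\{0,1\}^m\ \cdots\ Q_kx_k\in\{0,1\}^m:\quad \DD\text{ accepts }(x_1,\ldots,x_k)\enspace.
\end{equation}
Here $k\geq1$, each $Q_j$ is $\exists$ or $\forall$, and the $i$-th letter read by $\DD$ is $(x_1(i),\ldots,x_k(i))$.

\medskip\noindent\emph{The arena.}
Cut $\NN$ into consecutive blocks of length $2k+2$.
Block $i$ consists of the $2k$ \emph{data sizes} $\sz{i,1,0},\sz{i,1,1},\ldots,\sz{i,k,0},\sz{i,k,1}$ in this order, followed by a \emph{counter} $c_i$ and a \emph{witness} $w_i$.
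The equality $x_j(i)=b$ will be recorded by keeping $\sz{i,j,b}$ in the belief.

The alphabet is $\{0,1,\go\}$.
A move $\mu$ \emph{flags} the size $n$ if $\mu_n=1$.
It defines bits $y_j(i)$, with $y_j(i)=1$ exactly when it flags $\sz{i,j,0}$.
The vertices are $\vstart$, $\vcount$, $\vcheck$, two absorbing vertices $\top$ and $\bot$, and $q_j^0,q_j^1$ for $1\leq j\leq k$.
We write $q_{k+1}^0$ for $\vcheck$.
The initial vertex is $\vstart$ and the target is $\top$.
A move $\mu$ sends the sizes to the following successors.
\begin{itemize}
\item At $\vstart$, let $m\in\NN\cup\{\infty\}$ be the least $i$ such that $w_i$ is flagged.
The data sizes and counters of the blocks $i\leq m$ go to $\vcount$, and so does $w_m$ if $m$ is finite.
All other sizes go to $\top$.
\item At $\vcount$, if $\mu_1=\go$, the counters go to $\bot$ and all other sizes go to $q_1^0$.
Otherwise the least flagged counter, if any, goes to $\top$, and all other sizes stay in $\vcount$.
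\item At $q_j^0$ and $q_j^1$ with $Q_j=\exists$, the sizes $\sz{i,j,b}$ with $b\neq y_j(i)$ go to $\top$.
All other sizes go to $q_{j+1}^0$.
\item At $q_j^0$ and $q_j^1$ with $Q_j=\forall$, if $\mu_1=\go$, all sizes go to $q_{j+1}^0$.
Otherwise the move \emph{asks for} the least $i$ with $y_j(i)=1$, if any.
For this $i$ and each $b$, the size $\sz{i,j,b}$ goes to $q_j^b$ only.
All other sizes may go to both $q_j^0$ and $q_j^1$.
\item At $\vcheck$, the size $\sz{i,j,b}$ goes to $\top$ if $b=y_j(i)$.
The witness $w_i$ goes to $\top$ if $\DD$ accepts the first $i$ letters of $(y_1,\ldots,y_k)$.
All other sizes go to $\bot$.
\end{itemize}
The successors for size $n$ depend only on $\mu_1\cdots\mu_n$, and they are computed by automata of size polynomial in $2^k$ and the size of $\DD$.

\medskip\noindent\emph{Suppose that \eqref{eq:mso} holds for $m$.}
The coalition flags $w_m$, removes $c_1,\ldots,c_m$ one at a time, and plays $\go$.
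For an existential variable it plays a value $x_j$ that keeps the rest of \eqref{eq:mso} true.
For a universal variable it asks for $1,\ldots,m$ in turn, defines $x_j(i)=b$ when the answer to $i$ is the vertex $q_j^b$, and then plays $\go$.
No size has gone to $\bot$ so far.
At $\vcheck$ the belief consists of $w_m$ and the sizes $\sz{i,j,x_j(i)}$ with $i\leq m$.
A move with $y_j(i)=x_j(i)$ for all $j$ and all $i\leq m$ sends all of them to $\top$.

\medskip\noindent\emph{Suppose that \eqref{eq:mso} fails for every $m$.}
Take any strategy, and let $m$ be defined by its first move.
If $m=\infty$, then infinitely many counters are in the belief for as long as the play stays in $\vcount$.
Either the strategy plays $\go$ and one of them goes to $\bot$, or size $1$ stays in $\vcount$ forever.

If $m$ is finite, we build a $w_m$-play.
If it stays forever in $\vcount$, or in some $\{q_j^0,q_j^1\}$, the strategy loses.
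Otherwise we ensure, on first reaching $q_j^0$, that $x_1,\ldots,x_{j-1}$ have been chosen so that the rest of \eqref{eq:mso} is false, and that the belief contains
\[
w_m,\qquad \sz{i,j',x_{j'}(i)}\ \text{ for }j'<j,\qquad \sz{i,j',0},\sz{i,j',1}\ \text{ for }j'\geq j\enspace,
\]
for all $i\leq m$.
This is true for $j=1$.
If $Q_j=\exists$, let $x_j$ be the first $m$ bits of the string $y_j$ that is played.
If $Q_j=\forall$, fix an $x_j$ that keeps the rest false.
Answer each request for $i\leq m$ by $q_j^{x_j(i)}$, and any other move not starting with $\go$ by $q_j^0$.
In both cases the property holds for $j+1$.

At $\vcheck$, if $y_j(i)\neq x_j(i)$ for some $j$ and some $i\leq m$, then $\sz{i,j,x_j(i)}$ is in the belief and goes to $\bot$.
Otherwise $w_m$ goes to $\bot$.
So the strategy loses.
\end{proof}

We now turn to the algorithm.

\begin{theorem}[Deciding reachability]\label{theo:reach}
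Given an arena, $T\subseteq V$ and $v\in V$, one can compute a regular hull of $W_T(v)$.
The running time is bounded by a tower of $O(|V|^2)$ exponentials in the input length.
In particular, one can decide within this bound whether $\NN\in W_T(v)$.
\end{theorem}

The idea is to serve the sizes one at a time.
While the coalition works for size $n$, it may see a vertex showing that the true size is not $n$.
It must then still be able to win for the sizes that remain.
For this it is enough to reach $T$ or to come back to the starting vertex $v$.
Indeed, the belief at $v$ is then a subset of the original one, so the coalition can restart with the next size.
Reaching $T\cup\{v\}$ is a problem with one more target vertex, which we may assume solved by induction.
Its solution tells us which beliefs must be avoided while working for $n$.

\begin{definition}[$(n,\LL)$-games]
Fix $T\subseteq V$.
Let $n\in\NN$, and let $\LL=(\LL_u)_{u\in V}$ be a family of downward closed collections of subsets of $\NN$.
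The positions of the \emph{$(n,\LL)$-game} are the pairs $(v,B)$ with $v\in V$ and $B\subseteq\NN$.
If $v\in T$, the play stops and the coalition wins.
Otherwise the coalition picks an outcome $E=(E_u)_{u\in V}$ at $v$ that is \emph{admissible}, meaning that
\[
B\cap E_u\in\LL_u\qquad\text{for every $u$ such that }n\notin E_u\enspace.
\]
The adversary then picks $u$ such that $n\in E_u$, and the next position is $(u,B\cap E_u)$.
The coalition loses if it has no admissible outcome, or if the play is infinite.
\end{definition}

The adversary has finitely many choices in each round.
So, by K\"onig's lemma, a winning strategy from a given position is a finite tree.
Such a tree remains winning if $B$ is decreased or the $\LL_u$ are increased.

The first proposition is the restart argument.

\begin{proposition}\label{prop:restart}
Let $v\notin T$, and let $\LL_u=W_{T\cup\{v\}}(u)$ for all $u$.
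Then $B\in W_T(v)$ if and only if, for every $n\in B$, the coalition wins the $(n,\LL)$-game from $(v,B)$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ wins from $(v,B)$, and let $n\in B$.
In the $(n,\LL)$-game, play the outcomes of the moves of $\sigma$.
They are admissible by Proposition~\ref{prop:belief}(ii), since $W_T(u)\subseteq\LL_u$.
The play reaches $T$ by Proposition~\ref{prop:belief}(i).

Conversely, choose for each $n\in B$ a winning tree $t_n$ with root $(v,B)$.
The coalition plays one \emph{phase} for each $n\in B$, in increasing order, and each phase starts at $v$.
In phase $n$ it follows $t_n$ from its root.
At a node with position $(v',B')$ and outcome $E$, it plays a move with that outcome and observes the next vertex $u$.
If $n\in E_u$, it goes on with the corresponding child.
If $n\notin E_u$, then $B'\cap E_u\in W_{T\cup\{v\}}(u)$.
It then leaves the tree and plays a strategy that wins the objective $T\cup\{v\}$ from $(u,B'\cap E_u)$.
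If that strategy reaches $v$, which may happen at once, the next phase starts.

Consider an infinite $m$-play with $m\in B$, and suppose that it avoids $T$.
In each phase, $m$ belongs to the set $B'$ of every node visited, because the root carries $B$.
The tree is finite and its leaves are in $T$, so the play leaves the tree.
At that moment $m\in B'\cap E_u$, so the play goes on to reach $v$.
Thus every phase ends, and phase $m$ is eventually started.
But an $m$-play cannot leave $t_m$, a contradiction.
\end{proof}

It remains to solve the $(n,\LL)$-games, whose winning trees have no bound on their height.
In the next two propositions, the collections $\LL_u$ are $\omega$-regular and downward closed.

We first restrict the game to finitely many beliefs.
Let $x,y$ be nonempty words over $\{0,1\}^2$ such that $xy^\omega$ represents a pair $(B,\{n\})$.
Necessarily $n\leq|x|$.
The \emph{periodic game} of $x\#y$ is the $(n,\LL)$-game in which the coalition may only pick outcomes whose components are all $(|x|,|y|)$-periodic.
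Let $P_v$ be the set of those words $x\#y$ for which the coalition wins the periodic game from $(v,B)$.

\begin{proposition}\label{prop:periodic}
The language $P_v$ is regular, and an automaton for it can be computed.
\end{proposition}

\begin{proof}
Fix $x\#y$.
In this proof, \emph{set} means $(|x|,|y|)$-periodic subset of $\NN$.
There are finitely many sets, and they correspond to the sets of positions of $x\#y$ other than $\#$.
This correspondence preserves inclusion and intersection.

We generalize the periodic game.
Let $X\subseteq V\setminus T$, and let $\bar C=(C_u)_{u\in X}$ be a tuple of sets.
In the \emph{$(X,\bar C)$-game}, the play also stops at every position $(u,B)$ with $u\in X$, and the coalition wins there if and only if $B\subsetneq C_u$.
Write $\win_X(v,B,\bar C)$ when the coalition wins this game from $(v,B)$.
This property is downward closed in $B$, since the same tree can be used for a smaller set.
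It is true if $v\in T$, and it is equivalent to $B\subsetneq C_v$ if $v\in X$.
For $v\notin T\cup X$, we claim that $\win_X(v,B,\bar C)$ is equivalent to
\begin{equation}\label{eq:key}
\begin{split}
&\forall B'\subseteq B\quad\exists E\text{ admissible at }(v,B')\\
&\qquad\bigwedge_{u\in V}\Bigl(n\in E_u\ \Longrightarrow\ \win_{X\cup\{v\}}\bigl(u,\,B'\cap E_u,\,(\bar C,B')\bigr)\Bigr)\enspace,
\end{split}
\end{equation}
where $E$ ranges over the outcomes at $v$ whose components are sets, and the new parameter $C_v$ is $B'$.

Suppose that $\win_X(v,B,\bar C)$ holds, and let $B'\subseteq B$.
The coalition wins from $(v,B')$; take a winning tree of least height, and let $E$ be the outcome at its root.
By minimality, no other node has position $(v,B')$.
Sets only shrink along a branch, so every other node with vertex $v$ carries a proper subset of $B'$.
Cut each branch at its first return to $v$.
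The subtrees below the root are then winning in the $(X\cup\{v\},(\bar C,B'))$-game, which proves \eqref{eq:key}.

Conversely, assume \eqref{eq:key}.
We prove $\win_X(v,B',\bar C)$ for all $B'\subseteq B$ by induction on inclusion, which is possible because there are finitely many sets.
From $(v,B')$ the coalition plays the outcome $E$ given by \eqref{eq:key}, and then a winning strategy of the $(X\cup\{v\},(\bar C,B'))$-game.
That strategy stops either at a position where the $(X,\bar C)$-game is won, or at a position $(v,B'')$ with $B''\subsetneq B'$.
In the second case the induction hypothesis applies.
This proves the claim.

The triples $(B',\{n\},E)$ such that $E$ is an admissible outcome at $(v,B')$ form an $\omega$-regular language, by (F1).
By (F3), admissibility is therefore a regular predicate on sets of positions of $x\#y$.
The set $X$ grows at each use of \eqref{eq:key}, so unfolding \eqref{eq:key} from $X=\emptyset$ stops at depth at most $|V|$.
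The result is an MSO formula with regular atomic predicates, and it does not depend on $x\#y$.
Together with the regular condition on the format of $x\#y$, it defines $P_v$.
We conclude by (F1).
\end{proof}

The next proposition lifts the restriction to periodic outcomes.

\begin{proposition}\label{prop:hull}
One can compute an $\omega$-regular language $H_v$ over $\{0,1\}^2$ such that:
\begin{enumerate}
\item[(A)] if the coalition wins the $(n,\LL)$-game from $(v,B)$, then $(B,\{n\})\in H_v$;
\item[(B)] every ultimately periodic word of $H_v$ equals $xy^\omega$ for some $x\#y\in P_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ be a morphism into a finite monoid such that $P_v=\varphi^{-1}(\varphi(P_v))$.
For an element $s$ of the monoid, let $[s]$ be the regular set of nonempty words over $\{0,1\}^2$ with image $s$.
Define $H_v$ as the union of the languages $[s][e]^\omega$ over all pairs $(s,e)$ such that
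\begin{equation}\label{eq:pair}
se=s,\qquad ee=e,\qquad s\,\varphi(\#)\,e\in\varphi(P_v)\enspace.
\end{equation}
For an infinite word $z$, we write $z(i,j]$ for $z_{i+1}\cdots z_j$.

We first prove (B).
Let $z\in[s][e]^\omega$ be periodic with period $p$ after position $\ell$.
Among the cut points of a factorization of $z$ in $[s][e]^\omega$, choose $i<j$ such that $i\geq\ell$ and $i\equiv j\pmod p$.
Put $x=z(0,i]$ and $y=z(i,j]$.
Then $z=xy^\omega$.
By \eqref{eq:pair} we have $\varphi(x)=s$ and $\varphi(y)=e$, so $x\#y\in P_v$.

We now prove (A).
Let $z$ represent $(B,\{n\})$, and take a finite winning tree from $(v,B)$.
Keep fixed its shape and the vertex at each node.
Let $N$ be the set of all words $(B',\{n'\},(E^\alpha)_\alpha)$, with one tuple $E^\alpha$ for each inner node $\alpha$, that make this shape a winning tree of the $(n',\LL)$-game from $(v,B')$.
Membership in $N$ means two things for each inner node $\alpha$.
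First, the children of $\alpha$ correspond exactly to the vertices $u$ with $n'\in E^\alpha_u$.
Second, $E^\alpha$ is an admissible outcome at the position of $\alpha$, whose set is the intersection of $B'$ with the components chosen along the branch to $\alpha$.
These are finitely many $\omega$-regular conditions, so $N$ is $\omega$-regular.
Our tree gives a word $w\in N$ whose first two components form $z$.

Take an accepting run on $w$ of a B\"uchi automaton for $N$.
Some accepting state occurs at infinitely many positions beyond $n$.
By Ramsey's theorem, among these positions there are $t_0<t_1<\cdots$ such that all the words $z(t_i,t_j]$ with $i<j$ have the same image $e$.
Put $x=z(0,t_1]$, $y=z(t_1,t_2]$ and $s=\varphi(x)$.
Then $ee=e$, $se=s$ and $z\in[s][e]^\omega$.

The automaton accepts $w(0,t_1]\,w(t_1,t_2]^\omega$.
This word describes a winning tree in which all the sets are $(|x|,|y|)$-periodic, and its first two components form $xy^\omega$.
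Hence $x\#y\in P_v$.
So $(s,e)$ satisfies \eqref{eq:pair}, and $z\in H_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:reach}]
We proceed by induction on $|V\setminus T|$.
If $v\in T$, the collection of all sets is a regular hull of $W_T(v)$.

Let $v\notin T$, and put $\LL^*_u=W_{T\cup\{v\}}(u)$.
By induction and Proposition~\ref{prop:down}, we can compute a downward closed regular hull $\LL_u$ of each $\LL^*_u$.
Apply Proposition~\ref{prop:hull} to $\LL$, and define
\[
H=\{B\subseteq\NN\mid (B,\{n\})\in H_v\text{ for every }n\in B\}\enspace.
\]
This language is effectively $\omega$-regular by (F1).
We check that it is a regular hull of $W_T(v)$.

Let $B\in W_T(v)$ and $n\in B$.
By Proposition~\ref{prop:restart}, the coalition wins the $(n,\LL^*)$-game from $(v,B)$.
Since $\LL^*_u\subseteq\LL_u$, it also wins the $(n,\LL)$-game, and (A) gives $(B,\{n\})\in H_v$.
Hence $B\in H$.

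Conversely, let $B\in H$ be ultimately periodic, and let $n\in B$.
The word $(B,\{n\})$ is ultimately periodic and belongs to $H_v$.
By (B), the coalition wins the $(n,\LL)$-game from $(v,B)$ with a tree in which all the sets are ultimately periodic.
Every set that admissibility requires to be in $\LL_u$ is thus ultimately periodic, and so belongs to $\LL^*_u$.
The same tree therefore wins the $(n,\LL^*)$-game.
By Proposition~\ref{prop:restart}, $B\in W_T(v)$.

The set $\NN$ is represented by $1^\omega$, so $\NN\in W_T(v)$ if and only if $1^\omega\in H$, which is decidable.

For the running time, note that the formula in Proposition~\ref{prop:periodic} has $O(|V|)$ quantifier alternations, and that each costs a bounded number of exponentials.
The remaining constructions in one step of the induction cost a bounded number of exponentials as well.
The induction has depth at most $|V|$ and involves at most $|V|\,2^{|V|}$ pairs $(T,v)$.
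This gives a tower of height $O(|V|^2)$.
\end{proof}

\section*{Conclusion}

We have shown that one can decide whether a coalition of unknown size wins a reachability or parity game, and that the problem is \tower-complete.
The algorithm relies on the fact that beliefs only shrink, which it uses twice: to restart when a vertex is revisited, and to define the periodic games in MSO.

Does the lower bound hold for deterministic arenas?
Our algorithm applies to them, but the gadget for universal quantifiers lets most sizes go to two successors, and we do not know how to avoid this.
The complexity of the deterministic case therefore remains open between the \textsc{PSpace} lower bound of~\cite{BBLM25} and \tower.

\end{document}
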